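\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\BH{\mathbb H}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BF{\mathbb F}

\begin{document}

\title[Non left-orderable L-spaces]
{Non left-orderable L-spaces with large cusps and high Heegaard distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hyperbolic knots in homology spheres that have an interval of non left-orderable L-space surgeries, although every slope on the cusp is arbitrarily long. We also construct non left-orderable L-spaces with Heegaard splittings of any genus $g\ge 2$ and arbitrarily high distance. In particular, for every $k$ there is a closed hyperbolic $3$-manifold group that is not left-orderable, but whose $k$-generator subgroups are all free.
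\end{abstract}

\maketitle

\section{Introduction}

A rational homology $3$-sphere $Y$ is an L-space when its Heegaard Floer homology $\widehat{HF}(Y)$ has the least possible rank, namely $|H_1(Y;\BZ)|$. A group is left-orderable when it is nontrivial and carries a total order preserved by left multiplication. Boyer, Gordon and Watson \cite{BGW} conjectured that, among irreducible rational homology spheres, the L-spaces are exactly those whose fundamental group is not left-orderable.

Much of the evidence comes from Dehn surgery. Tran \cite{Tr} proved that all surgeries of slope at least $2g(K)-1$ on an L-space twisted torus knot $K=T^{l,m}_{p,pk\pm1}$ have non left-orderable groups. Nie \cite{Nie1} proved the same for $(1,1)$ L-space knots, and Li \cite{Li} proved non left-orderability for all irreducible L-spaces of Heegaard genus two. These examples are small in two ways. Their groups have two generators, and a hyperbolic knot in $S^3$ has a meridian of length at most $6$ by \cite{Ag1, La}. One would like to know whether smallness is essential, that is, whether a hyperbolic $3$-manifold that is large enough must have a left-orderable group.

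The strongest form of this question asks whether large injectivity radius at every point forces left-orderability. We were not able to decide this, and we prove no new case of the L-space conjecture. What we show is that four other kinds of largeness do not force left-orderability: a large cusp, a large embedded ball, high Heegaard distance, and freeness of all subgroups of bounded rank.

\begin{thm} \label{cusp}
For every $R>0$ there are a knot in an integer homology sphere with hyperbolic exterior $M$, and a closed interval $I$ of slopes whose endpoints are at distance one, with the following properties.
\begin{enumerate}
\item $M$ has an embedded horocusp on whose boundary every slope is longer than $R$. On this torus the endpoints of $I$ meet at an angle within $1/R$ of $\pi/2$.
\item For every $\alpha\in I$, the filling $M(\alpha)$ is an L-space, its fundamental group is not left-orderable, and it has no co-orientable taut foliation.
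\item All but finitely many of the fillings $M(\alpha)$ are hyperbolic and contain an embedded ball of radius $R$.
\end{enumerate}
\end{thm}

For $R\ge 6$ every filling of $M$ is hyperbolic, by \cite{Ag1, La} and geometrization. Yet about half of all directions on the cusp give non left-orderable groups. So no lower bound on the lengths of all slopes confines the non left-orderable fillings of a one-cusped manifold to finitely many slopes or to finitely many lines.

\begin{thm} \label{distance}
For every $g\ge 2$ there is a sequence of closed hyperbolic L-spaces $Y_n$ with non left-orderable fundamental groups such that
\begin{enumerate}
\item $Y_n$ has a genus $g$ Heegaard splitting whose Hempel distance tends to infinity with $n$;
\item $\pi_1(Y_n)$ has rank $g$, and every proper subgroup of rank at most $2g-2$ is free.
\end{enumerate}
\end{thm}

Taking $g=k+1$ gives the last assertion of the abstract. The hypothesis of large injectivity radius also makes all $k$-generator subgroups free, see \cite{KW}. Theorem \ref{distance} shows that this consequence alone cannot yield a left order.

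All our closed examples are branched double covers of alternating links. That these are non left-orderable L-spaces is due to \cite{OS2, BGW}, and our contribution is to control their geometry. Closely related L-spaces, obtained from augmented chainmail links, were studied by Agol \cite{Ag2} and Nie \cite{Nie2}. Large balls in knot complements were found by Purcell and Souto \cite{PS}, and plats of high bridge distance by Johnson and Moriah \cite{JM}. Part (2) of Theorem \ref{distance} is an application of the work of Namazi and Souto \cite{NS}.

Section \ref{prelim} contains lemmas on alternating fillings, on a family of right-angled polyhedra, and on a family of pseudo-Anosov maps. Both theorems are deduced from them in Section \ref{pf}.

\section{Preliminary lemmas} \label{prelim}

Write $\Sigma(L)$ for the double cover of $S^3$ branched along a link $L$. We use the following known results.

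\begin{theorem} \label{alt}
Let $L$ have a connected alternating diagram. Then $\Sigma(L)$ is an L-space \cite{OS2} and $\pi_1(\Sigma(L))$ is not left-orderable \cite{BGW}. An L-space has no co-orientable taut foliation \cite{OS1, Bo, KR}.
\end{theorem}

\subsection{Alternating fillings} \label{fillings}

Let $\Delta\subset S^2\subset S^3$ be a connected $4$-valent graph, with its regions colored black and white in checkerboard fashion. Its black graph $G$ has a vertex for each black region and an edge for each vertex of $\Delta$. Let $E$ be the edge set of $G$. In this subsection we assume that $G$ is $2$-connected and has no loops, and we fix an edge $e_0\in E$.

Remove from $S^3$ a small open ball around each vertex of $\Delta$. Let $N$ be the double cover of what remains, branched along the remaining arcs of $\Delta$. The boundary of $N$ consists of tori $T_e$, one for each $e\in E$. Slopes on $T_e$ correspond to rational tangles in the ball at $e$, and Dehn filling $N$ gives the branched double cover of the link obtained by inserting these tangles.

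We use the usual labels for these slopes. The slope $1/0$ is the crossingless tangle that joins the two black regions at $e$, and $0/1$ is the other crossingless tangle. Fix one of the two types of crossing relative to the coloring. For coprime $p,q>0$, the tangle $p/q$ has a diagram all of whose crossings are of this type. Its black graph is a series-parallel network with $p$ spanning trees, and with $q$ spanning forests that have two components and separate the two terminals. Let $I$ be the interval of slopes on $T_{e_0}$ formed by $0/1$, $1/0$ and the positive slopes. Put
\begin{equation} \label{psi}
\Psi=\sum_{T}\ \prod_{e\in T}p_e\prod_{e\notin T}q_e ,
\end{equation}
where $T$ runs over the spanning trees of $G$.

\begin{lemma} \label{tait}
Fill each $T_e$ along $p_e/q_e$, where $p_e,q_e>0$ for $e\ne e_0$ and $p_{e_0}/q_{e_0}\in I$. The result is $\Sigma(L)$ for a link $L$ with a connected alternating diagram, and its first homology has order $\Psi$.
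\end{lemma}

\begin{proof}
All crossings of the resulting diagram have the same type, so it is alternating. It is connected because $e_0$ is neither a bridge nor a loop of $G$. Hence $|H_1(\Sigma(L))|$ is the number of spanning trees of its black graph. Such a tree meets the network at $e$ either in a spanning tree or in a two-component forest separating the terminals. The edges $e$ of the first kind form a spanning tree $T$ of $G$, and all such choices occur. This gives \eqref{psi}.
\end{proof}

\begin{lemma} \label{sieve}
There is a sequence of manifolds $M_j$, each obtained from $N$ by filling every $T_e$ with $e\ne e_0$ along a positive slope $p_e/q_e$, such that $p_e+q_e\to\infty$ for every $e\neq e_0$, and each $M_j$ is the exterior of a knot in an integer homology sphere.
\end{lemma}

\begin{proof}
Write $\Psi=p_{e_0}f+q_{e_0}h$, where $f$ and $h$ are integer polynomials in the $m=2|E|-2$ other variables.

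We claim that $f$ and $h$ are coprime over $\BQ$. Otherwise $\Psi$ is a product of two nonconstant polynomials. Since $\Psi$ is homogeneous of degree one in each pair $(p_e,q_e)$, the two factors involve complementary nonempty sets of edges $E_1$ and $E_2$. The spanning trees of $G$ are then all the unions $T_1\cup T_2$, where $T_i\subset E_i$ comes from a monomial of the $i$th factor. So $|T\cap E_1|$ does not depend on $T$. On the other hand $G$ is $2$-connected, so some cycle contains an edge $e_1\in E_1$ and an edge $e_2\in E_2$. Extend this cycle minus $e_2$ to a spanning tree. Exchanging $e_1$ for $e_2$ gives another spanning tree and changes $|T\cap E_1|$. This proves the claim.

The sieve of Ekedahl and Poonen \cite[Theorem 3.1]{Po} now says that the $m$-tuples of positive integers at which $\gcd(f,h)=1$ have density
$$\prod_{\ell\ \mathrm{prime}}\big(1-c_\ell\,\ell^{-m}\big),$$
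where $c_\ell$ is the number of common zeros of $f$ and $h$ in $\BF_\ell^m$. Coprimality gives $c_\ell=O(\ell^{m-2})$. No factor vanishes: choose a spanning tree containing $e_0$, and set $(p_e,q_e)=(1,0)$ on it and $(p_e,q_e)=(0,1)$ off it; then $f=1$. So the density is positive.

Tuples in which some $p_e+q_e$ is below a given bound have density zero. Hence we can choose a sequence of tuples with $\gcd(f,h)=1$ and all $p_e+q_e\to\infty$. Each pair $(p_e,q_e)$ is coprime, since $f$ and $h$ are homogeneous of degree one in it. Let $M_j$ be the corresponding fillings.

By Lemma \ref{tait}, the first homology groups of $M_j(1/0)$ and $M_j(0/1)$ have the coprime orders $f$ and $h$. A filling lowers $\dim H_1(\,\cdot\,;\BF_\ell)$ by at most one, so $\dim H_1(M_j;\BF_\ell)\le1$ for every prime $\ell$. As $b_1(M_j)\ge1$, we get $H_1(M_j)=\BZ$. Then $H_1(M_j,\partial M_j)\cong H^2(M_j)=0$. So some slope generates $H_1(M_j)$, and filling along it gives a homology sphere.
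\end{proof}

\subsection{A right-angled polyhedron} \label{poly}

We use the upper half-space model of $\BH^3$, with coordinates $(x,y,z)$ and $z>0$. For an integer $n\ge1$ let
$$Q=\{(x,y): 0\le x+y\le 2n,\ 0\le x-y\le 2n\}.$$
This is a square of side $\sqrt2\,n$. Call a point of $(\BZ+\frac12)^2$ a center. Let $P$ be the set of points lying over $Q$ and on or above every hemisphere of radius $1/\sqrt2$ whose center is a center lying in $Q$. We call the vertical planes over the sides of $Q$ walls.

\begin{lemma} \label{ideal}
$P$ is a right-angled polyhedron of finite volume, and all its vertices are ideal.
\end{lemma}

\begin{proof}
At a center, $x+y$ and $x-y$ are integers of opposite parity. So a center either lies on the line through a side of $Q$ or is at distance at least $1/\sqrt2$ from it, and no corner of $Q$ is a center. Therefore a hemisphere meets a wall in $\BH^3$ only if its center lies on that wall, and then they are orthogonal. Two hemispheres meet only if their centers are at distance $1$, and then they are orthogonal too.

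No three centers are pairwise at distance $1$, and two centers on one wall are at distance at least $\sqrt2$. It follows that no three of the bounding planes meet pairwise, so $P$ has no finite vertex.

A point of $Q\setminus\BZ^2$ lies in the open disk circumscribed about a unit lattice square containing it. The center of this disk lies in $Q$, by the first paragraph. Hence $P$ meets the sphere at infinity only at $\infty$ and at points of $Q\cap\BZ^2$, and its volume is finite.
\end{proof}

The link of each vertex of $P$ is a rectangle, so the $1$-skeleton $\Delta$ of $P$ is $4$-valent. Color the faces of $P$ in checkerboard fashion. A white face has at least three edges, and by convexity the black faces across these edges are distinct. So every face of the black graph $G$ is bounded by a simple cycle of length at least three. Thus $G$ is $2$-connected and has no loops, and Section \ref{fillings} applies. We take $e_0$ to be the vertex $\infty$.

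\begin{lemma} \label{big}
The interior of $N$ is a finite volume hyperbolic manifold $\BH^3/\Gamma$. The stabilizer of $\infty$ in $\Gamma$ is a square lattice $\Lambda$ of translations of side $2\sqrt2\,n$, whose sides represent the slopes $0/1$ and $1/0$. The horoball $\{z>1\}$ is disjoint from its images under $\Gamma\setminus\Lambda$.
\end{lemma}

\begin{proof}
Let $W$ be the reflection group of $P$. Send the reflections in black faces to $(1,0)\in(\BZ/2)^2$ and those in white faces to $(0,1)$. Let $\Gamma$ be the kernel. This homomorphism is injective on the stabilizers of faces and edges, so $\Gamma$ is torsion-free.

The quotient of $\BH^3$ by the orientation-preserving subgroup of $W$ is the double of $P$. This is $S^3$ minus the vertices of $\Delta$, with cone angle $\pi$ along the edges. Its double cover $\BH^3/\Gamma$ is branched along every edge, so it is the interior of $N$.

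The stabilizer of $\infty$ in $W$ is generated by the reflections in the four walls, and opposite walls have the same color. This gives the description of $\Lambda$. The two crossingless tangles join adjacent corners of the double of $Q$, so their slopes are parallel to the sides of $Q$.

Finally, the hemispheres have height less than $1$. So the horoball $\{z>1\}$ is tiled by the images of $P\cap\{z>1\}$ under the stabilizer of $\infty$ in $W$. Since $P$ is a fundamental domain for $W$, the last assertion follows.
\end{proof}

Let $M_j$ be given by Lemma \ref{sieve}. By Thurston's hyperbolic Dehn surgery theorem \cite{Th}, see also \cite[Chapter E]{BP}, the interior of $M_j$ is a hyperbolic manifold $\BH^3/\Gamma_j$ for large $j$. After conjugation, the groups $\Gamma_j$ converge geometrically to $\Gamma$, and the peripheral subgroups of $T_{e_0}$ are lattices $\Lambda_j$ of translations converging to $\Lambda$.

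\begin{lemma} \label{persist}
For large $j$, the horoball $\{z>2\}$ is disjoint from its images under $\Gamma_j\setminus\Lambda_j$.
\end{lemma}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have determinant $1$ and $c\ne0$. It sends $\{z>t\}$ to a horoball of Euclidean diameter $1/(|c|^2t)$. So the two horoballs are disjoint if and only if $|c|\ge1/t$. By Lemma \ref{big}, every element of $\Gamma\setminus\Lambda$ has $|c|\ge1$.

Suppose that for infinitely many $j$ there is $\gamma_j\in\Gamma_j$ with $0<|c_j|<1/2$. Shimizu's lemma gives $|c_j|\ge1/|\lambda_j|$, where $\lambda_j$ is a shortest nonzero translation in $\Lambda_j$. So $c_j$ is bounded away from $0$. Multiplying $\gamma_j$ on both sides by elements of $\Lambda_j$, we may assume that $a_j/c_j$ and $d_j/c_j$ are bounded. Then all entries of $\gamma_j$ are bounded. A subsequence converges to an element of $\Gamma$ with $0<|c|\le1/2$, a contradiction.
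\end{proof}

\subsection{A pseudo-Anosov map} \label{pA}

Let $F$ be the double cover of $S^2$ branched at $2g+2$ points, where $g\ge2$. The braid generator $\sigma_i$ lifts to a Dehn twist $\tau_i$ along a curve $c_i$, and $c_1,\dots,c_{2g}$ form a chain that fills $F$. For an integer $w\ge1$ put
$$\beta_w=\sigma_1^{-w}\sigma_3^{-1}\cdots\sigma_{2g-1}^{-1}\,\sigma_2\sigma_4\cdots\sigma_{2g},$$
and let $\phi_w$ be its lift to $F$. By Penner's construction \cite{Pe}, $\phi_w$ is pseudo-Anosov.

\begin{lemma} \label{irred}
There is $w\ge1$ such that, for every $k\ge1$, the characteristic polynomial of $\phi_w^k$ on $H_1(F;\BQ)$ is irreducible.
\end{lemma}

\begin{proof}
The curves $c_1,\dots,c_{2g}$ form a basis of $H_1(F)$. Orient them so that the matrix $C=(c_{2i-1}\cdot c_{2j})$ has entries $1$ for $j\in\{i-1,i\}$ and $0$ elsewhere. Let $D=\mathrm{diag}(w,1,\dots,1)$. List the odd curves first. With a sign $\epsilon$ depending on conventions, $\phi_w$ acts by
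$$\begin{pmatrix}1&\epsilon DC\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \epsilon C^T&1\end{pmatrix}.$$
Its characteristic polynomial is therefore
$$\chi_w(t)=t^g\det(s-DCC^T),\qquad s=(t-1)^2/t.$$
The matrix $DCC^T$ is similar to a positive definite one. So every root satisfies $t+t^{-1}=2+s>2$, and is real and positive.

The matrix $CC^T$ is tridiagonal, with diagonal $(1,2,\dots,2)$ and off-diagonal entries $1$. Define $u_0=1$, $u_1=s-2$ and $u_i=(s-2)u_{i-1}-u_{i-2}$. Expanding along the first row gives
$$\chi_w(t)=A(t)-wB(t),\qquad A=t^g\,s\,u_{g-1},\quad B=t^g(u_{g-1}+u_{g-2}).$$
By the recursion, $u_{g-1}$ and $u_{g-2}$ have no common root. At $s=0$ we have $u_i=(-1)^i(i+1)$, so $u_{g-1}+u_{g-2}=\pm1$ there. Also $A(0)=1$. Hence $A$ and $B$ are coprime, and $A-wB$ is irreducible in $\BQ[w,t]$. By Hilbert's irreducibility theorem, $\chi_w$ is irreducible for some positive integer $w$.

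For this $w$, the roots of $\chi_w$ are $2g$ distinct positive Galois conjugates. Their $k$th powers are again $2g$ distinct conjugates, which proves the lemma.
\end{proof}

Fix such a $w$, and write $\beta=\beta_w$ and $\phi=\phi_w$.

\begin{lemma} \label{generic}
Let $V$ be any handlebody with boundary $F$. Neither invariant lamination of $\phi$ is a projective limit of meridians of $V$.
\end{lemma}

\begin{proof}
Biringer, Johnson and Minsky \cite{BJM} proved that if the stable or unstable lamination of a pseudo-Anosov map is such a limit, then some power $\phi^k$ extends over a nontrivial compression body $U\subset V$ with exterior boundary $F$. Suppose this happens.

The kernel of the surjection $H_1(F;\BQ)\to H_1(U;\BQ)$ is invariant under $\phi^k$ and has dimension at most $g$. By Lemma \ref{irred} it is zero. So the components $F_1,\dots,F_r$ of the interior boundary of $U$ have total genus $g$, and
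$$H_1(F;\BQ)\cong H_1(F_1;\BQ)\oplus\dots\oplus H_1(F_r;\BQ).$$
Each $F_i$ has positive genus, and $r\ge2$ because $U$ is not a product. The extension of $\phi^k$ permutes the $F_i$. A further power of $\phi$ therefore preserves the proper nonzero subspace $H_1(F_1;\BQ)$, contrary to Lemma \ref{irred}.
\end{proof}

\section{Large non left-orderable manifolds} \label{pf}

\subsection{Proof of Theorem \ref{cusp}}

Choose an integer $n\ge e^{2R+2}$, and construct $P$, $N$ and the manifolds $M_j$ as in Section \ref{poly}. We take $M=M_j$ with $j$ large, and let $I$ be the interval of Section \ref{fillings}. By Lemma \ref{sieve}, $M$ is the exterior of a knot in an integer homology sphere. Part (2) follows from Lemma \ref{tait} and Theorem \ref{alt}.

By Lemma \ref{persist}, the quotient $\{z>2\}/\Lambda_j$ is an embedded horocusp of $M$. The lattices $\Lambda_j$ converge to a square lattice of side $2\sqrt2\,n$ whose sides are the endpoints of $I$. So for large $j$ every nonzero element of $\Lambda_j$ has Euclidean length greater than $2n$, and the endpoints of $I$ meet at an angle within $1/R$ of $\pi/2$. At height $2$, every slope then has hyperbolic length greater than $n>R$. This proves (1).

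Consider the open ball of radius $R+1$ centered at height $2e^{R+1}$. It lies in $\{z>2\}$, and its Euclidean radius is
$$2e^{R+1}\sinh(R+1)<e^{2R+2}\le n.$$
So it is disjoint from its translates under $\Lambda_j$, and it embeds in $M$. By Thurston's theorem, all but finitely many fillings $M(\alpha)$ are hyperbolic, and they converge geometrically to $M$ as $\alpha$ leaves every finite set. Injectivity radius at the base point is continuous under geometric convergence. Hence all but finitely many $M(\alpha)$ contain an embedded ball of radius $R$. This proves (3). \qed

\subsection{Proof of Theorem \ref{distance}}

Let $L_n$ be the plat closure of the $(2g+2)$-strand braid $\beta^n$, where the caps and cups join strands $2i-1$ and $2i$. The regions between consecutive strands alternate in color. The even generators occur in $\beta$ with positive exponents and the odd ones with negative exponents, so all crossings have the same type. The diagram is connected because $\sigma_2,\sigma_4,\dots,\sigma_{2g}$ all occur. By Theorem \ref{alt}, $Y_n=\Sigma(L_n)$ is an L-space and $\pi_1(Y_n)$ is not left-orderable.

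The caps and cups lift to genus $g$ handlebodies $V^+$ and $V^-$, and
$$Y_n=V^+\cup_{\phi^n}V^-.$$
By Lemma \ref{generic}, neither invariant lamination of $\phi$ is a projective limit of meridians of $V^+$ or of $V^-$. We use two known consequences of this hypothesis.

First, the distance of the splitting $V^+\cup_{\phi^n}V^-$ tends to infinity \cite{He, AS}. Once it is at least $3$, the manifold $Y_n$ is hyperbolic, by \cite{He} and geometrization.

Second, Namazi and Souto \cite{NS} proved that for all large $n$ the group $\pi_1(Y_n)$ has rank $g$, and that each of its proper subgroups of rank at most $2g-2$ is free.

Discarding finitely many terms of the sequence completes the proof. \qed

\begin{thebibliography}{BGW}

\bibitem[AS]{AS} A. Abrams and S. Schleimer, \emph{Distances of Heegaard splittings}, Geom. Topol. 9 (2005).

\bibitem[Ag1]{Ag1} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000).

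\bibitem[Ag2]{Ag2} I. Agol, \emph{Chainmail links and L-spaces}, preprint (2023).

\bibitem[BP]{BP} R. Benedetti and C. Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem[BJM]{BJM} I. Biringer, J. Johnson and Y. Minsky, \emph{Extending pseudo-Anosov maps into compression bodies}, J. Topol. 6 (2013).

\bibitem[Bo]{Bo} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016).

\bibitem[BGW]{BGW} S. Boyer, C. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem[He]{He} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001).

\bibitem[JM]{JM} J. Johnson and Y. Moriah, \emph{Bridge distance and plat projections}, Algebr. Geom. Topol. 16 (2016).

\bibitem[KW]{KW} I. Kapovich and R. Weidmann, \emph{Nielsen methods and groups acting on hyperbolic spaces}, Geom. Dedicata 98 (2003).

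\bibitem[KR]{KR} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

\bibitem[La]{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).

\bibitem[Li]{Li} T. Li, \emph{Taut foliations of 3-manifolds with Heegaard genus two}, Duke Math. J. 173 (2024).

\bibitem[NS]{NS} H. Namazi and J. Souto, \emph{Heegaard splittings and pseudo-Anosov maps}, Geom. Funct. Anal. 19 (2009).

\bibitem[Ni1]{Nie1} Z. Nie, \emph{An explicit description of $(1,1)$ L-space knots, and non-left-orderable surgeries}, arXiv:2102.10891.

\bibitem[Ni2]{Nie2} Z. Nie, \emph{Chainmail links and non-left-orderability}, arXiv:2310.16830.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

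\bibitem[Pe]{Pe} R. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem[Po]{Po} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003).

\bibitem[PS]{PS} J. Purcell and J. Souto, \emph{Geometric limits of knot complements}, J. Topol. 3 (2010).

\bibitem[Th]{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Tr]{Tr} A. Tran, \emph{Non left-orderable surgeries on L-space twisted torus knots}, arXiv:1903.07077.

\end{thebibliography}

\end{document}
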